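\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\GaG}{\Gamma\backslash G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\BR}{m^{\mathrm{BR}}}
\newcommand{\BMS}{m^{\mathrm{BMS}}}
\newcommand{\tBR}{\widetilde m^{\mathrm{BR}}}
\newcommand{\tBMS}{\widetilde m^{\mathrm{BMS}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\smatr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

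\begin{document}
\title[A short proof of effective equidistribution of horocycles]{A short proof of effective equidistribution of horocycles on geometrically finite surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Edwards' effective equidistribution theorem for non-closed horocycles on infinite-volume geometrically finite hyperbolic surfaces with critical exponent greater than one half. The proof also saves one derivative and one logarithm.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $G=\operatorname{PSL}(2,\RR)$ act on the upper half-plane $\HH$, and let $\Gamma<G$ be discrete, torsion-free and finitely generated. The surface $\Gamma\backslash\HH$ is then geometrically finite, and its unit tangent bundle is $\GaG$. Write
\[
n_t=\smatr1t01,\qquad a_y=\smatr{y^{1/2}}00{y^{-1/2}},\qquad k_\theta=\smatr{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta},
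\]
and let $N$, $A$, $K$ be the corresponding subgroups. We study the integrals $\int_{-T}^Tf(xn_t)\,dt$ for $x\in\GaG$.

When $\Gamma$ is a lattice, non-closed horocycles equidistribute by Dani and Smillie \cite{DS}. Rates were found by Burger \cite{Bu} for compact quotients, and by Flaminio and Forni \cite{FF} and Str\"ombergsson \cite{St} in the presence of cusps. In infinite volume the limit is the \emph{Burger--Roblin measure} \cite{Bu,Ro}, and the integral must be divided by the \emph{Patterson--Sullivan mass} of the arc. This was proved by Maucourant and Schapira \cite{MS}, and in all dimensions by Mohammadi and Oh \cite{MO}. Edwards \cite[Theorem 1]{Ed} obtained an explicit rate when the critical exponent exceeds $\frac12$. Tamam and Warren \cite{TW} later deduced a power saving in all dimensions from exponential mixing, for compactly supported functions and Diophantine starting points.

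The proof in \cite{Ed} transfers the whole of Str\"ombergsson's argument to infinite volume, treats the base eigenfunctions by several applications of the shadow lemma, and identifies the limit by means of \cite{MS,MO}. The proof below uses none of these results. We estimate only smoothly weighted averages, and recover the sharp cutoff by integrating a gradient along a path in $\HH$.

\subsection{The height function and the measures}\label{notation}
Throughout, the critical exponent $\delta$ of $\Gamma$ satisfies $\frac12<\delta<1$. We write $\Lambda$ for the limit set, and call $\Gamma g$ \emph{radial} if $g\cdot\infty$ is a radial limit point. Implied constants may always depend on $\Gamma$.

For each parabolic fixed point $\eta$ choose $h_\eta\in G$ that maps $\eta$ to $\infty$ and conjugates $\operatorname{Stab}_\Gamma(\eta)$ to $\{n_m:m\in\ZZ\}$. The \emph{invariant height function} is
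\[
\Y(z)=\max\big\{1,\ \sup\nolimits_\eta\Im(h_\eta\cdot z)\big\},\qquad \Y(\Gamma g)=\Y(g\cdot i);
\]
it equals $1$ if there are no cusps. Let $\mathcal B^\alpha$ be the space of continuous $f$ on $\GaG$ for which $\|f\|_{N^\alpha}=\sup|f|\Y^{-\alpha}$ is finite. The Haar measure is $y^{-2}ds\,dy\,dk$ in the coordinates $n_sa_yk$, with $K$ of mass one. Let $\cS^m$ be the $L^2$-Sobolev space on $\GaG$ defined by the Lie derivatives of order at most $m$. Its norm is $\|\cdot\|_m$, and $\|\cdot\|=\|\cdot\|_0$.

Below $\frac14$, the spectrum of the Laplacian of $\Gamma\backslash\HH$ consists of finitely many eigenvalues, and the lowest, $\delta(1-\delta)$, is simple \cite{Pa,LP}. Write the next one as $s_1(1-s_1)$ with $\frac12<s_1<\delta$, and put $s_1=\frac12$ if there is no other.

Let $\{\nu_z\}_{z\in\HH}$ be the Patterson--Sullivan density \cite{Pa,Su1,Su2}. These are finite non-atomic measures on $\Lambda$ with $\gamma_*\nu_z=\nu_{\gamma\cdot z}$ for $\gamma\in\Gamma$ and $d\nu_w(\xi)=e^{-\delta\beta_\xi(w,z)}d\nu_z(\xi)$, where $\beta$ is the Busemann cocycle. The Patterson--Sullivan measure of the horocycle through $x=\Gamma g$ is the measure on $\RR$ given by
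\[
d\mu_x(t)=e^{\delta\beta_{g\cdot t}(i,\,gn_t\cdot i)}\,d\nu_i(g\cdot t).
\]
In the coordinates $ka_yn_t$ on $G$, put
\begin{equation}\label{measures}
d\tBR=y^{\delta-1}\,dt\,dy\,d\nu_i(k\cdot\infty),\qquad
d\tBMS=y^{\delta-1}\,d\mu_{\Gamma ka_y}(t)\,dy\,d\nu_i(k\cdot\infty).
\end{equation}
Both are left $\Gamma$-invariant. They induce the Burger--Roblin measure $\BR$ and the Bowen--Margulis--Sullivan measure $\BMS$ on $\GaG$, in their usual normalizations. The total mass $|\BMS|$ is finite \cite{Su2}. We set
\[
M(f)=\BR(f)/|\BMS|,\qquad B_T=[-T,T].
\]

\subsection{Main result}
\begin{thm}\label{main}
Let $\Omega\subset\GaG$ be compact and $0\le\alpha<\frac12$. For every radial $x\in\Omega$, every $f\in\cS^3\cap\mathcal B^\alpha$ and every $T\gg_\Omega1$, we have, with $R=T/\Y(xa_T)$,
\begin{multline*}
\frac1{\mu_x(B_T)}\int_{-T}^Tf(xn_t)\,dt=M(f)\\
+O_{\Omega,\alpha}\Big(\|f\|_3\big\{R^{\frac12-\delta}\log^2(2+R)+R^{s_1-\delta}\big\}+\|f\|_{N^\alpha}R^{\frac12-\delta}\Big).
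\end{multline*}
\end{thm}

\begin{remark}
This contains \cite[Theorem 1]{Ed}, which has $\cS^4$ and $\log^3$ in place of $\cS^3$ and $\log^2$. We do not treat the separate result \cite[Theorem 2]{Ed} on convex cocompact groups, which rests on exponential mixing.
\end{remark}

\begin{remark}
Every $f\in\cS^3$ is $\BR$-integrable (Lemma \ref{poisson}), so $M(f)$ is an ordinary integral.
\end{remark}

\subsection{Overview of article}
Sections \ref{heightsec}--\ref{PSsec} contain preliminaries, including the lower bound for $\mu_x(B_T)$. Sections \ref{basesec} and \ref{orthsec} estimate smooth averages. In the representation generated by the base eigenfunction, $t\mapsto f(xn_t)$ is the convolution of $\mu_x$ with a kernel of integral $M(f)$, and this gives the main term. In the orthogonal complement it is enough to bound averages in $L^2$. In Section \ref{proofsec} we regard the smooth averages centred at $s$ and of width $y$ as the gradient of a function of $s+iy$. We integrate this gradient along a path that follows the boundary of one horoball, which deals with the cusps and with the endpoints $\pm T$ at once.

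Several ingredients are borrowed. The functions $\phi_n$, and the expansion of $\BR$ in terms of them, are due to Lee and Oh \cite{LO}; their use for the main term follows \cite{Ed}. The differential equation in Lemma \ref{L2} is that of Ratner \cite{Ra} and Burger \cite{Bu} (see also \cite{Rav}), here with values in a Hilbert space. The passage from $L^2$ to pointwise bounds in Proposition \ref{orth} is the device used for lattices in \cite[Section 3]{Ed2}. Our path replaces Str\"ombergsson's subdivision of the orbit \cite{St}, and integrating along it is modelled on the way Hardy and Littlewood \cite{HL} derive boundary regularity from the growth of a derivative.

\section{The Invariant Height Function}\label{heightsec}
We use the following standard geometry (see \cite{Sh} and \cite[Chapter 2]{Bo}). The horoballs $\{\Im(h_\eta\cdot z)>1\}$ are pairwise disjoint, by Shimizu's lemma, and they form finitely many $\Gamma$-orbits. The sublevel sets of $\Y$ in the convex core are compact. The lengths of closed geodesics have a positive lower bound. Also, since each $\log\Im(h_\eta\cdot z)$ is $1$-Lipschitz,
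\begin{equation}\label{lip}
\Y(z)\le e^{\dist(z,w)}\Y(w).
\end{equation}

The next lemma supplies the path used in Section \ref{proofsec}.

\begin{lem}\label{path}
Let $x\in\GaG$, $T\ge1$ and $R=T/\Y(xa_T)$. There are $c,d\in\RR$ with $c^2T^2+d^2=R$ such that $\ell(t)=(ct+d)^2$ satisfies, for $|t|\le T$,
\[
\ell(t)\le2R,\qquad|\ell'(t)|\le3,\qquad \Y(xn_ta_{\ell(t)})\le3\ \text{ if }\ell(t)>0.
\]
\end{lem}
\begin{proof}
The first two bounds follow from $c^2T^2+d^2=R\le T$ and Cauchy--Schwarz. If $\Y(xa_T)=1$, take $c=0$, $d=\sqrt T$ and use \eqref{lip}. Otherwise, write $x=\Gamma g$ and $\Y(xa_T)=\Im(h_\eta g\cdot iT)$, and let $(c,d)$ be the bottom row of $h_\eta g$. Then
\[
\Im\big(h_\eta g\cdot(t+iy)\big)=\frac y{(ct+d)^2+c^2y^2}.
\]
At $t+iy=iT$ this gives $c^2T^2+d^2=R$. At $y=\ell(t)$ it equals $(1+c^2\ell(t))^{-1}\in[\frac13,1]$. So $g\cdot(t+i\ell(t))$ is within $\log3$ of the boundary of the horoball, where $\Y=1$, and \eqref{lip} applies.
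\end{proof}

\section{Decomposition of $L^2(\GaG)$ and a Sobolev Inequality}
Let $\rho$ be the right regular representation on $L^2(\GaG)$. Put
\[
H=\smatr{1/2}00{-1/2},\qquad X_+=\smatr0100,\qquad X_-=\smatr0010,\qquad\cC=H^2-H+X_+X_-.
\]
The smooth vectors are dense in each $\cS^m$, and the Casimir operator $\cC$ is essentially self-adjoint on them. Its spectral projections commute with $\rho(G)$, so they do not increase Sobolev norms.

The only irreducible unitary representations with Casimir eigenvalue in $(-\frac14,0)$ are the complementary series. These have $K$-fixed vectors, on which $-\cC$ is the Laplacian. The spectrum described in Section \ref{notation} therefore gives the following well-known decomposition (cf.\ \cite[Section 3]{LO}):
\[
L^2(\GaG)=\cH_0\oplus\cH_1,\qquad\cH_0=\ker\big(\cC-\delta(\delta-1)\big).
\]
Here $\cH_0$ is irreducible and contains each $K$-type once, and
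\begin{equation}\label{spec}
\operatorname{spec}(\cC|_{\cH_1})\subset(-\infty,s_1(s_1-1)]\cup[0,\infty).
\end{equation}

We also need a standard inequality (cf.\ \cite[Appendix B]{BR}).

\begin{lem}\label{sob}
For $f\in\cS^2$ and $x\in\GaG$ we have $|f(x)|\ll\Y(x)^{1/2}\|f\|_2$.
\end{lem}
\begin{proof}
Let $x=\Gamma g$ and $z=g\cdot i$. Apply the local Sobolev inequality to $h\mapsto f(xh)$ on $\{h\in G:\dist(h\cdot i,i)<\frac12\}$. The multiplicity of $h\mapsto xh$ on this set is at most the number of $\gamma\in\Gamma$ with $\dist(\gamma\cdot z,z)<1$, so it suffices to show that this number is $O(\Y(z))$. If $\Y(z)>e$, such a $\gamma$ preserves the horoball containing $z$, and so corresponds to some $n_m$ with $|m|\ll\Y(z)$. If $\Y(z)\le e$, every non-trivial element, hyperbolic or parabolic, moves $z$ a distance $\gg1$, and the number is $O(1)$.
\end{proof}

\section{Patterson--Sullivan Measures}\label{PSsec}
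The \emph{base eigenfunction} $\phi_0(\Gamma g)=\nu_{g\cdot i}(\partial\HH)$ is a positive $K$-invariant vector in $\cH_0$ \cite{Pa,Su1,Su2}; in particular it is a smooth vector. For $x=\Gamma g$, the transformation rule for $\nu$ gives $\mu_{xn_s}(J)=\mu_x(J+s)$ and
\begin{equation}\label{phi}
d\nu_{g\cdot(s+iy)}(g\cdot t)=\frac{y^\delta\,d\mu_x(t)}{((t-s)^2+y^2)^\delta},\qquad
\phi_0(xn_sa_y)=\int_\RR\frac{y^\delta\,d\mu_x(t)}{((t-s)^2+y^2)^\delta}.
\end{equation}

The two estimates in this section are known forms of the shadow lemma (cf.\ \cite{Su2,SV} and \cite[Proposition 5.1]{MS}). Both follow quickly from \eqref{phi}.

\begin{lem}\label{phisize}
We have $\phi_0\ll\Y^{1-\delta}$ on $\GaG$, and $\phi_0\gg_r\Y^{1-\delta}$ within distance $r$ of the convex core.
\end{lem}
\begin{proof}
On $\{\Y=1\}$, use Lemma \ref{sob} for the upper bound and compactness for the lower bound. For a cusp, take $x=\Gamma h_\eta^{-1}$. Then $\mu_x$ is $1$-periodic, and \eqref{phi} gives
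\[
\int_0^1\phi_0(xn_sa_y)\,ds=y^{1-\delta}\mu_x([0,1))\int_\RR(1+t^2)^{-\delta}\,dt.
\]
Since $|\beta_\xi(z,w)|\le\dist(z,w)$, for $y\ge1$ the integrand on the left varies by a factor of at most $e^\delta$. Hence $\phi_0(xn_sa_y)\asymp y^{1-\delta}=\Y(xn_sa_y)^{1-\delta}$.
\end{proof}

\begin{prop}\label{lower}
If $\Omega$ is compact, $x\in\Omega$ is radial and $T\gg_\Omega1$, then
\[
\mu_x(B_T)\gg_\Omega V(T):=T^\delta\Y(xa_T)^{1-\delta}.
\]
\end{prop}
\begin{proof}
Along a ray ending in $\Lambda$, the distance to the convex hull of $\Lambda$ is convex and bounded, hence non-increasing. So for $T\ge1$ the point $xa_T$ is within $O_\Omega(1)$ of the convex core. By \eqref{phi} and Lemma \ref{phisize},
\[
V(T)\ll_\Omega\int_\RR(1+t^2/T^2)^{-\delta}\,d\mu_x(t)\ll V(T).
\]
In particular $\mu_x(B_T)\ll V(T)$. Moreover $V(2^jT)\le2^jV(T)$ for $j\ge0$, by \eqref{lip}. Thus for any integer $m\ge0$,
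\[
V(T)\ll_\Omega\mu_x(B_{2^mT})+\sum_{j\ge m}2^{-2\delta j}\mu_x(B_{2^{j+1}T})\ll\mu_x(B_{2^mT})+2^{(1-2\delta)m}V(T).
\]
As $\delta>\frac12$, the last term can be absorbed once $m=m(\Omega)$ is large. We get $\mu_x(B_{2^mT})\gg_\Omega V(T)\ge2^{-m}V(2^mT)$ for all $T\ge1$.
\end{proof}

\section{Smooth Averages in the Base Representation}\label{basesec}
For continuous $v$ with $|v(t)|\ll(1+t^2)^{-\delta}$, put $\Phi_v(x)=\int v\,d\mu_x$. By \eqref{phi}, $|\Phi_v|\ll\phi_0$.

\begin{lem}\label{fubini}
$M(\Phi_v)=\int_\RR v(r)\,dr$.
\end{lem}
\begin{proof}
We may assume $v\ge0$. Let $\cF\subset G$ be a Borel fundamental domain for $\Gamma$. By \eqref{measures}, Fubini's theorem and the substitution $r=t-s$,
\begin{align*}
\BR(\Phi_v)&=\iint\Big(\iint\mathbf 1_{\cF}(ka_yn_s)\,v(t-s)\,d\mu_{\Gamma ka_y}(t)\,ds\Big)y^{\delta-1}\,dy\,d\nu_i(k\cdot\infty)\\
&=\int_\RR v(r)\,\tBMS(\cF n_r)\,dr.
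\end{align*}
Each $\cF n_r$ is again a fundamental domain, so it has mass $|\BMS|$.
\end{proof}

\begin{lem}\label{poisson}
Every $f\in\cS^3$ is $\BR$-integrable, and its projection to $\cH_0$ is $\Phi_v$ for some continuous $v$ with
\[
|v(t)|\ll\|f\|_3(1+t^2)^{-\delta},\qquad\int_\RR v(t)\,dt=M(f).
\]
In particular $|M(f)|\ll\|f\|_3$.
\end{lem}
\begin{proof}
For $n\in\ZZ$ let $p_n(n_sa_yk_\theta)=y^\delta e^{2in\theta}$, so that $\cC p_n=\delta(\delta-1)p_n$. For $x=\Gamma g$ let $d\lambda_x(\theta)=d\nu_{g\cdot i}(gk_\theta\cdot\infty)$ on $\RR/\pi\ZZ$. Define
\[
\phi_n(x)=\int_Kp_n(k^{-1}g)\,d\nu_i(k\cdot\infty)=\int e^{-2in\theta}\,d\lambda_x(\theta)=\Phi_{v_n}(x),
\]
where $v_n(t)=(1+t^2)^{-\delta}\big(\frac{t+i}{t-i}\big)^n$. The second equality is the transformation rule for $\nu$. The third is \eqref{phi} with $t=k_\theta\cdot\infty=-\cot\theta$. Since $|\phi_n|\le\phi_0$, the first expression shows that $\phi_n$ lies in $\cH_0$ and has $K$-type $n$, meaning that $\phi_n(xk_\theta)=e^{2in\theta}\phi_n(x)$.

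In the coordinates $(z,\xi)=(g\cdot i,g\cdot\infty)$ on $G$, the measure \eqref{measures} reads $d\tBR=d\nu_z(\xi)\,d\mathrm{area}(z)$. That is,
\[
\BR(h)=\int_{\GaG}\int h(xk_\theta)\,d\lambda_x(\theta)\,dx.
\]
For continuous $h\in L^2$ of $K$-type $n$ this gives
\begin{equation}\label{BRtype}
\BR(|h|)\le\|h\|\,\|\phi_0\|,\qquad\BR(h)=\langle h,\phi_n\rangle.
\end{equation}
Taking $h=\phi_n$ and using Lemma \ref{fubini}, we find
\[
\|\phi_n\|^2=|\BMS|\kappa_n,\qquad\kappa_n=\int_\RR v_n(t)\,dt=\int_0^\pi\cos(2n\theta)\sin^{2\delta-2}\theta\,d\theta.
\]
The derivative of $\cos((2n+1)\theta)\sin^{2\delta-1}\theta$ has integral zero over $[0,\pi]$, whence $(n+\delta)\kappa_{n+1}=(n+1-\delta)\kappa_n$. So $\kappa_1>0$ and $\kappa_{n+1}\ge\frac n{n+1}\kappa_n$ for $n\ge1$. Therefore $\kappa_n=\kappa_{-n}\gg(1+|n|)^{-1}$, and the $\phi_n$ form an orthogonal basis of $\cH_0$.

Let $f=\sum_nf^{(n)}$ be the expansion into $K$-types; it converges pointwise because $f\in C^1$. By Cauchy--Schwarz, $\sum_n(1+|n|)^{1/2}\|f^{(n)}\|\ll\|f\|_3$. Hence \eqref{BRtype} shows that $f$ is integrable, with $\BR(f)=\sum_n\langle f,\phi_n\rangle$. The projection of $f$ is $\sum_nb_n\phi_n$, where $b_n=\langle f,\phi_n\rangle/\|\phi_n\|^2$ and
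\[
\sum_n|b_n|\le\sum_n\|f^{(n)}\|/\|\phi_n\|\ll\|f\|_3.
\]
Take $v=\sum_nb_nv_n$. Then $\int v=\sum_nb_n\kappa_n=M(f)$.
\end{proof}

From now on, a \emph{weight} is a smooth function on $\RR$ supported in $[-1,1]$.

\begin{prop}\label{base}
Let $\chi$ be a weight, $f\in\cS^3$, and $f_0$ the projection of $f$ to $\cH_0$. For all $x\in\GaG$ and $y\ge1$,
\[
\int\chi(t/y)f_0(xn_t)\,dt=M(f)\int\chi(t/y)\,d\mu_x(t)+O_\chi\big(\|f\|_3\,y^{1-\delta}\Y(xa_y)^{1-\delta}\big).
\]
\end{prop}
\begin{proof}
By Lemma \ref{poisson}, $f_0(xn_t)=\int v(u-t)\,d\mu_x(u)$. So the error is $\int Q\,d\mu_x$, where
\[
Q(u)=\int_\RR\Big(\chi\big(\tfrac{u-r}y\big)-\chi\big(\tfrac uy\big)\Big)v(r)\,dr.
\]
Normalize $\|f\|_3=1$. For all $u$ we have $|Q(u)|\ll_\chi\int\min\{1,|r|/y\}|r|^{-2\delta}dr\ll y^{1-2\delta}$. If $|u|>2y$, only $|r-u|\le y$ contributes, so $|Q(u)|\ll_\chi y|u|^{-2\delta}$. Thus $|Q(u)|\ll_\chi y(u^2+y^2)^{-\delta}$. By \eqref{phi} the error is $O_\chi(y^{1-\delta}\phi_0(xa_y))$, and Lemma \ref{phisize} finishes the proof.
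\end{proof}

\section{Smooth Averages in the Orthogonal Complement}\label{orthsec}
For $y\ge1$ put
\[
\omega(y)=\begin{cases}y^{s_1-1}&\text{if }s_1>\frac12,\\ y^{-1/2}(1+\frac12\log y)&\text{if }s_1=\frac12.\end{cases}
\]
This function is non-increasing, with $\omega(1)=1$ and $\omega(y)\ge y^{-1/2}$. For a weight $\chi$ and a smooth vector $f$, let
\[
I_y(\chi,f)=\int\chi(t)\rho(n_ta_{1/y})f\,dt,\quad\text{so that}\quad I_y(\chi,f)(xa_y)=\frac1y\int\chi(t/y)f(xn_t)\,dt.
\]
Since $\frac d{dt}\rho(n_ta_{1/y})f=y\rho(n_ta_{1/y})X_+f$, integration by parts gives
\begin{equation}\label{parts}
I_y(\chi,X_+f)=-y^{-1}I_y(\chi',f).
\end{equation}

\begin{lem}\label{L2}
For a smooth vector $f\in\cH_1$ and $y\ge1$, we have $\|I_y(\chi,f)\|\ll_\chi\omega(y)\|f\|_1$.
\end{lem}
\begin{proof}
Normalize $\|f\|_1=1$. Let $F(u)=e^{u/2}I_{e^u}(\chi,f)$ for $u\ge0$, and $D=\cC+\frac14=(H-\frac12)^2+X_+X_-$. Differentiating $F$ replaces $f$ by $(\frac12-H)f$, and $D$ commutes with $\rho(G)$. So by \eqref{parts},
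\[
F''-DF=e^{-u/2}I_{e^u}(\chi',X_-f).
\]
By unitarity there is $C\ll_\chi1$ with
\[
\|F''-DF\|\le Ce^{-u/2},\qquad\|F(0)\|+\|F'(0)\|\le C.
\]
We must show that $\|F(u)\|\ll_\chi e^{u/2}\omega(e^u)$. By \eqref{spec}, we may assume that $f$ lies in one of the two spectral subspaces $D\le(s_1-\frac12)^2$ and $D\ge\frac14$.

In the first case, the operator $S(u)=\sinh(u\sqrt D)/\sqrt D$ and its derivative have norm $\ll e^{u/2}\omega(e^u)$, by the spectral theorem. This majorant is increasing in $u$, so the claim follows from Duhamel's formula
\[
F(u)=S'(u)F(0)+S(u)F'(0)+\int_0^uS(u-r)(F''-DF)(r)\,dr.
\]

In the second case we use the maximum principle. Let $w=\|F\|$. Wherever $w>0$,
\[
ww''=\Re\langle F'',F\rangle+\|F'\|^2-(w')^2\ge\tfrac14w^2-Cw.
\]
An $N$-invariant vector is $G$-invariant \cite{Mo}, hence zero because the volume is infinite. By the mean ergodic theorem, $\|I_y(\chi,f)\|=\|\int\chi(t)\rho(n_{yt})f\,dt\|\to0$ as $y\to\infty$. That is, $w(u)=o(e^{u/2})$. So for $\varepsilon>0$ the function $w-\varepsilon e^{u/2}$ attains its maximum on $[0,\infty)$, say at $u_0$. If $u_0=0$ or $w(u_0)=0$, the maximum is at most $C$. Otherwise
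\[
\tfrac14w(u_0)-C\le w''(u_0)\le\tfrac14\varepsilon e^{u_0/2},
\]
and the maximum is at most $4C$. Letting $\varepsilon\to0$ gives $w\le4C$.
\end{proof}

\begin{prop}\label{orth}
Let $\chi$ be a weight and $f\in\cH_1\cap\cS^3$. For all $x\in\GaG$ and $y\ge1$,
\[
\Big|\frac1y\int\chi(t/y)f(xn_t)\,dt\Big|\ll_\chi\|f\|_3\,\Y(xa_y)^{1/2}\omega(y).
\]
\end{prop}
\begin{proof}
By density and Lemma \ref{sob}, we may assume that $f$ is a smooth vector. We have $\operatorname{Ad}(n_{-t})H=H+tX_+$ and $\operatorname{Ad}(n_{-t})X_-=X_--2tH-t^2X_+$, while $\operatorname{Ad}(a_y)X_\pm=y^{\pm1}X_\pm$. With \eqref{parts}, these give
\begin{align*}
X_+I_y(\chi,f)&=-I_y(\chi',f),\\
HI_y(\chi,f)&=I_y(\chi,Hf)-I_y((t\chi)',f),\\
X_-I_y(\chi,f)&=y^{-1}I_y(\chi,X_-f)-2I_y(t\chi,Hf)+I_y((t^2\chi)',f).
\end{align*}
Apply these identities twice, and use Lemma \ref{L2} on each resulting term. This yields $\|I_y(\chi,f)\|_2\ll_\chi\omega(y)\|f\|_3$. Now apply Lemma \ref{sob} at the point $xa_y$.
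\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}
Increasing $\alpha$ does not increase $\|f\|_{N^\alpha}$, so we may assume $1-\delta\le\alpha<\frac12$. Put $\|f\|_*=\|f\|_3+\|f\|_{N^\alpha}$. Fix $x\in\GaG$ and $T\ge1$, abbreviate $Y(s+iy)=\Y(xn_sa_y)$, and let $R=T/Y(iT)\le T$. Consider the measure
\[
dE(t)=f(xn_t)\,dt-M(f)\,d\mu_x(t).
\]
We will show that
\begin{equation}\label{goal}
|E(B_T)|\ll_\alpha TR^{-1/2}\big(\|f\|_*+L\|f\|_3\big),\qquad L=\int_1^{\max\{1,2R\}}y^{-1/2}\omega(y)\,dy.
\end{equation}
This suffices. Indeed, $L\ll R^{s_1-1/2}+\log^2(2+R)$, and under the hypotheses of the theorem Proposition \ref{lower} gives $\mu_x(B_T)\gg_\Omega TR^{\delta-1}$.

\subsection{The smoothed primitive}
Fix a smooth $\Psi:\RR\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Define a smooth function on $\HH$ by
\[
P(s+iy)=\int_\RR\Big(\Psi\big(\tfrac{t-s}y\big)-\Psi(t)\Big)\,dE(t).
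\]
The derivatives $\partial_sP$ and $\partial_yP$ equal $\frac1y\int\chi(\frac{t-s}y)\,dE(t)$ for the weights $\chi(t)=-\Psi'(t)$ and $\chi(t)=-t\Psi'(t)$, respectively. Split $f$ according to $\cH_0\oplus\cH_1$ and apply Propositions \ref{base} and \ref{orth} at the point $xn_s$. Since $1-\delta<\frac12$, we obtain
\begin{equation}\label{grad}
|\nabla P(s+iy)|\ll\|f\|_3\,Y(s+iy)^{1/2}\omega(y)\qquad(y\ge1).
\end{equation}
At $y=1$ there is also a trivial bound. By \eqref{phi} and Lemma \ref{phisize} we have $\mu_x([s-1,s+1])\ll Y(s+i)^{1-\delta}$. Together with \eqref{lip} and $|M(f)|\ll\|f\|_3$, this gives
\begin{equation}\label{triv}
|\nabla P(s+i)|\ll|E|([s-1,s+1])\ll\|f\|_*Y(s+i)^\alpha.
\end{equation}

The function $\Psi(t-T)-\Psi(t+T)$ agrees with $\mathbf 1_{B_T}$ except within distance $1$ of $\pm T$. By \eqref{lip}, $Y(\pm T+i)\le T\,Y(\pm T+iT)\ll T^2/R$. So \eqref{triv} gives
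\begin{equation}\label{ends}
E(B_T)=P(T+i)-P(-T+i)+O\big(\|f\|_*TR^{-1/2}\big).
\end{equation}

\subsection{Integration along the path}
Take $\ell(t)=(ct+d)^2$ from Lemma \ref{path}. Join $-T+i$ to $T+i$ by going vertically up to the graph of $\max\{1,\ell\}$, following this graph over $B_T$, and going vertically down. We integrate $|\nabla P|$ along this path.

On the vertical sides, if they are present, $1\le y\le\ell(\pm T)\le2R$. There $Y\le6R/y$, by Lemma \ref{path} and \eqref{lip}. By \eqref{grad} they contribute
\begin{equation}\label{sides}
\ll\|f\|_3R^{1/2}L\le\|f\|_3TR^{-1/2}L.
\end{equation}

The graph has slope at most $3$. Where $\ell(t)\ge1$ we have $Y\le3$ on it, and we use \eqref{grad}. Where $0<\ell(t)<1$ we have $Y(t+i)\le3/\ell(t)$, and we use \eqref{triv}. The graph thus contributes $\ll\int_{-T}^TW(|ct+d|)\,dt$, where $W$ is the non-increasing function
\[
W(r)=\begin{cases}\|f\|_*\,r^{-2\alpha}&\text{if }0<r<1,\\ \|f\|_3\,\omega(r^2)&\text{if }r\ge1.\end{cases}
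\]
Recall that $c^2T^2+d^2=R$. If $|c|T\ge\frac14\sqrt R$, substitute $r=|ct+d|$. If not, then $|ct+d|\ge\frac12\sqrt R$ on $B_T$, and we use that $W$ is non-increasing. In both cases,
\begin{equation}\label{top}
\int_{-T}^TW(|ct+d|)\,dt\ll\frac T{\sqrt R}\int_0^{\sqrt{2R}}W(r)\,dr\le\frac T{\sqrt R}\Big(\frac{\|f\|_*}{1-2\alpha}+L\|f\|_3\Big).
\end{equation}
Together, \eqref{ends}, \eqref{sides} and \eqref{top} prove \eqref{goal}, and hence the theorem.\qed

\begin{remark}
The estimate \eqref{goal} holds uniformly for all $x\in\GaG$ and $T\ge1$. The assumption that $x$ is a radial point of $\Omega$ was used only to divide by $\mu_x(B_T)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BR} J. Bernstein and A. Reznikov, \emph{Sobolev norms of automorphic functionals}, Int. Math. Res. Not. (2002), 2155--2174.
\bibitem{Bo} D. Borthwick, \emph{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Birkh\"auser, 2016.
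\bibitem{Bu} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990), 779--803.
\bibitem{DS} S. G. Dani and J. Smillie, \emph{Uniform distribution of horocycle orbits for Fuchsian groups}, Duke Math. J. 51 (1984), 185--194.
\bibitem{Ed} S. C. Edwards, \emph{Effective equidistribution of the horocycle flow on geometrically finite hyperbolic surfaces}, arXiv:1903.04290.
\bibitem{Ed2} S. C. Edwards, \emph{Expanding translates of horospheres and the decay of matrix coefficients}, arXiv:2612.50748.
\bibitem{FF} L. Flaminio and G. Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math. J. 119 (2003), 465--526.
\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some properties of fractional integrals. II}, Math. Z. 34 (1932), 403--439.
\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982), 280--350.
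\bibitem{LO} M. Lee and H. Oh, \emph{Effective circle count for Apollonian packings and closed horospheres}, Geom. Funct. Anal. 23 (2013), 580--621.
\bibitem{MS} F. Maucourant and B. Schapira, \emph{Distribution of orbits in $\RR^2$ of a finitely generated group of $\mathrm{SL}(2,\RR)$}, Amer. J. Math. 136 (2014), 1497--1542.
\bibitem{MO} A. Mohammadi and H. Oh, \emph{Classification of joinings for Kleinian groups}, Duke Math. J. 165 (2016), 2155--2223.
\bibitem{Mo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. 88 (1966), 154--178.
\bibitem{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.
\bibitem{Ra} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987), 267--288.
\bibitem{Rav} D. Ravotti, \emph{Asymptotics and limit theorems for horocycle ergodic integrals \`a la Ratner} (with an appendix by E. Corso), J. \'Ec. polytech. Math. 10 (2023), 305--334.
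\bibitem{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).
\bibitem{Sh} H. Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. 77 (1963), 33--71.
\bibitem{SV} B. Stratmann and S. L. Velani, \emph{The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. 71 (1995), 197--220.
\bibitem{St} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. 7 (2013), 291--328.
\bibitem{Su1} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.
\bibitem{Su2} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.
\bibitem{TW} N. Tamam and J. M. Warren, \emph{Effective equidistribution of horospherical flows in infinite volume rank one homogeneous spaces}, arXiv:2007.03135.
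\end{thebibliography}
\end{document}
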